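\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\newtheorem*{Th}{Theorem}
\newtheorem*{Proposition}{Proposition}
\newtheorem*{LemA}{Lemma A}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\ov}{ov}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}

\begin{document}

\title[The sharp constant for HNN-extensions of odd exponent]
{The sharp constant for HNN-extensions in the class of groups of large odd exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be an HNN-extension of a group $Q$ of odd exponent $n \gg 1$. Ivanov showed that $Q$ embeds in $\G/\G^n$ under two hypotheses. One is necessary. The other says that if $A \in \G$ is not conjugate into $Q$ and $A^{-j} q A^j \in Q$ for $j = 0, \dots, k$, then the same holds for all integers $j$. His value of $k$ is $[2^{-16}n]$. We prove the embedding for $k = [n/4 - \sqrt n \log^4 n]$ and show that it can fail for $k = [n/4]+2$, even when $Q$ is finite. Thus the optimal constant in Ivanov's theorem is $1/4$.
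\end{abstract}

\maketitle

\section{Introduction}

In this paper, we find the optimal constant in the theorem of Ivanov \cite{I02} on the existence of HNN-extensions in Burnside varieties.

Let $Q$ be a group of {\em exponent} $n$, by which we mean that $q^n = 1$ for all $q \in Q$. Given isomorphisms $\rho_i : P_{i,1} \to P_{i,2}$ between subgroups of $Q$, form the group
\begin{equation}\label{hnn}
\G = \la\, Q, y_1, \dots, y_m \ \| \ y_i p y_i^{-1} = \rho_i(p), \ p \in P_{i,1}, \ i = 1, \dots, m \,\ra .
\end{equation}
The maps $\rho_i$ are induced by conjugations in some overgroup of $Q$ of exponent $n$ exactly when the natural map $Q \to \G/\G^n$ is injective.

For $A \in \G$, put $\F(A) = \bigcap_{j \in \mathbb Z} A^j Q A^{-j}$, and let $\tau_A$ be the automorphism by which $A$ acts on this group. Consider the following conditions, in which $A$ runs over the elements of $\G$ that are not conjugate into $Q$.
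\begin{enumerate}
\item[(E)] The subgroup $\la \tau_A, \F(A) \ra$ of $\Hol \F(A)$ has exponent $n$.
\item[(S$_k$)] If $A^{-j} q A^j \in Q$ for $j = 0, 1, \dots, k$, then $q \in \F(A)$.
\end{enumerate}
Condition (S$_k$) becomes weaker as $k$ grows. It is proved in \cite{I02} that (E) is necessary for $Q$ to embed in $\G/\G^n$, and that (E) and (S$_k$) together are sufficient when $n > 2^{48}$ is odd and $k = [2^{-16} n]$. Our main result replaces $2^{-16}$ by $\frac14 - o(1)$.

\begin{Th}
There is $n_0$ such that the following holds for all odd $n > n_0$. Let $Q$ be a group of exponent $n$, and let the group \eqref{hnn} satisfy \textup{(E)} and \textup{(S$_k$)}, where
$$
k = \big[\, n/4 - \sqrt n \, \log^4 n \,\big].
$$
Then $Q$ naturally embeds in $\G/\G^n$.
\end{Th}

The constant $\frac14$ cannot be increased.

\begin{Proposition}
For every odd $n \ge 5$ there are a finite group $Q$ of exponent $n$ and nilpotency class $2$, and an HNN-extension $\G$ of $Q$ with one stable letter, such that \textup{(E)} and \textup{(S$_{[n/4]+2}$)} hold but $Q \cap \G^n \ne \{1\}$.
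\end{Proposition}

So the largest $k$ for which the embedding theorem is true is $n/4 + O(\sqrt n \log^4 n)$. We do not determine the error term. Nor do we estimate $n_0$; the value given by our proof is far greater than $2^{48}$.

We state two corollaries.

\begin{Cor}
Let $n$, $k$ and $Q$ be as in Theorem. Suppose that each $P_{i,1}$ is finite and its order is a product of fewer than $k$ primes. Then $Q$ embeds in $\G/\G^n$ if and only if \textup{(E)} holds.
\end{Cor}

By a {\em separated $s$-gon} we mean a family of groups $V_j$ and $E_j$, $j \in \mathbb Z/s$, with embeddings of $E_j$ and $E_{j+1}$ in $V_j$ such that $E_j \cap E_{j+1} = \{1\}$ and distinct elements of $E_j \cup E_{j+1}$ are not conjugate in $V_j$. It {\em embeds} in a group $H$ if there are monomorphisms $V_j \to H$ which agree on the groups $E_j$.

\begin{Cor}
For all large odd $n$ and all $s \ge 5$, every separated $s$-gon of groups of exponent $n$ embeds in a group of exponent $n$. This is false for $s = 4$.
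\end{Cor}

The case of antinormal, conjugacy separated associated subgroups is due to Mikhajlovskii \cite{M94}. Ol'shanskii and Sapir \cite{OS02} (see also \cite{O19}) construct HNN-extensions of exponent $n$ under an axiom which corresponds to $k = 4$. Coulon \cite{C16}, \cite{C18} and Coulon and Gruber \cite{CG19} treat groups acting on hyperbolic spaces. In their work the role of $k$ is played by an invariant $\nu$, and $n$ has to be large in terms of $\nu$. When $k$ is close to $n/4$, two relators may have almost a quarter of their length in common, which these methods do not allow.

From Delzant and Gromov \cite{DG08} and Coulon \cite{C16} we take the plan of killing $n$th powers in stages, with a new hyperbolic space at every stage. Our treatment of diagrams over a hyperbolic space goes back to Ol'shanskii \cite{O91}, and the curvature count is modelled on the classical $C'(1/4)$--$T(4)$ theory \cite{LS77}. There are two additional points. First, a form of $T(4)$ holds automatically because $n$ is odd. Second, relators of unbounded length have to be imposed at a single stage, and we control them by means of certain rigid sets, called spines.

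\section{Proof of Theorem}

We fix the parameters
\begin{gather*}
\lambda = \log n, \quad r = \lambda^2, \quad D = \lambda^3, \quad L = \lambda^4, \quad \ell = \lambda^5, \quad W = \lambda^6, \\
\eta = \frac{\lambda^4}{10\sqrt n}, \quad \e = \frac{\eta}{\lambda}, \quad M = \frac{10}{\eta}, \quad k = \big[(\tfrac14 - 10\eta) n\big].
\end{gather*}
An absolute constant $\delta \ge 1$ will be chosen in Lemma \ref{hyp}. The constants implied by $O(\cdot)$ depend on neither $\delta$ nor $n$, and the odd number $n$ is large in terms of $\delta$.

Let a group $G$ act on a connected graph $X$ with path metric $d$. Put $\|g\| = \lim d(x, g^j x)/j$, and call $g$ {\em loxodromic} if $\|g\| > 0$. Let $S(x,y)$ be the set of elements of $G$ which move both $x$ and $y$ by at most $r$. The action is {\em admissible} if it has the following properties.
\begin{enumerate}
\item[(A1)] $X$ is $\delta$-hyperbolic.
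\item[(A2)] For every $g \in G$, either $g^n = 1$ or $\|g\| \ge \e$.
\item[(A3)] If $a$ is loxodromic and $q$ fixes the vertices $v, av, \dots, a^k v$, then $q$ fixes $a^j v$ for all $j \in \mathbb Z$, and $(aq)^n = a^n$.
\item[(A4)] If $d(x,y) \ge D$, then any finitely many elements of finite order in $S(x,y)$ fix a common vertex within $D$ of $x$.
\item[(A5)] If $d(x,y) \ge D$, then among any $n^6$ elements of $S(x,y)$ there are two, $g$ and $g'$, such that $g^{-1} g'$ has finite order.
\end{enumerate}

We will deduce Theorem from the following statement.

\begin{LemA}
If $G$ acts admissibly, then every vertex stabilizer embeds in $G/G^n$.
\end{LemA}

Indeed, let $\G$ act on its Bass--Serre tree. Properties (A1) and (A2) are clear. An element of $S(x,y)$ sends a middle vertex of $[x,y]$ to one of at most $2r+1$ vertices. If it has finite order, it fixes every vertex of $[x,y]$ at distance at least $r$ from the ends. This gives (A4) and (A5). For $q \in \F(A)$ we have
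$$
(Aq)^n = A^n \, (A^{1-n} q A^{n-1}) \cdots (A^{-1} q A) \, q .
$$
The same formula in $\Hol \F(A)$, together with (E), shows that $(Aq)^n = A^n$. So (A3) follows from (S$_k$).

To prove Lemma A, we start with an admissible action of $G$ on $X$ and construct a quotient $\bar G$ acting admissibly on a new graph $\bar X$.

We use the elementary geometry of hyperbolic spaces freely, see \cite{CDP90}. In particular, the geodesics joining $m$ points form a tree up to an error $O(\delta \log m)$. A {\em segment} is a geodesic segment, and points are rounded to vertices when necessary. The {\em line} of a loxodromic element is the union of all $(1, c_0\delta)$-quasi-geodesics joining its two fixed points at infinity, where $c_0$ is a suitable absolute constant. Up to $O(\delta)$, a line is a bi-infinite geodesic, and an element $g$ fixing both its ends shifts it by $\pm \|g\|$.

Let $e$ be a large absolute multiple of $\delta$. A segment {\em runs along} a line or a segment $Y$ if it lies in the $e$-neighborhood of $Y$. If its ends are within $t$ of $Y$, then it runs along $Y$ after $t+e$ is trimmed from both ends. We do not mention trimming by $O(\delta)$. The {\em overlap} of $Y$ and $Y'$ is a longest segment running along both, and $\ov(Y, Y')$ is its length. We also need the following facts.
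\begin{enumerate}
\item[(G1)] We have $\|g\| \ge d(x, g^2 x) - d(x, gx) - O(\delta)$. If $g$ moves $x$ and $y$ by at most $t$, then it moves the points of $[x,y]$ by at most $t + O(\delta)$. If $g$ also has finite order, then it moves by $O(\delta)$ the midpoint of $[x, gx]$ and the points of $[x,y]$ at distance at least $t$ from the ends.
\item[(G2)] If $g^n = 1$, then $d(x, g^j x) \le d(x, gx) + O(\delta\lambda)$ for all $j$. If $\|g\| \ge \e$ and $\La$ is the line of $g$, then $d(x, gx) = \|g\| + 2 d(x, \La) + O(\delta\lambda)$.
\end{enumerate}
Here (G1) is standard. For the first part of (G2), approximate the orbit of $x$ and its quasi-center by a tree. For the second, apply the first inequality of (G1) $O(\lambda)$ times to pass to a power $h$ of $g$ with $\|h\| \ge \lambda$, for which the formula holds with error $O(\delta)$.

\begin{Lem}\label{lines}
Let $\La$ be the line of $a \in G$, and let $E(\La)$ be its stabilizer.

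$(a)$ No element of $G$ maps a segment of length at least $10 \max(\|a\|, L)$ running along $\La$ to a segment running along $\La$ in the opposite direction.

$(b)$ $E(\La) = F \rtimes \la a_\La \ra$, where $F$ is periodic and $a_\La$ is loxodromic. The element $R_\La = a_\La^n$ is central in $E(\La)$ and is determined by $\La$ up to inversion. The group $E(\La)/\la R_\La \ra$ has exponent $n$.

$(c)$ Suppose that $q$ has finite order and moves by at most $r/2$ the ends of a segment of length at least $k \|a_\La\| + 2D$ running along $\La$. Then $q \in E(\La)$.
\end{Lem}

\begin{proof}
(a) Since $n$ is odd, (A2) and (G2) give $d(x, gx) \le d(x, g^2 x) + O(\delta\lambda)$ for all $g$ and $x$. A reversing element, multiplied by a power of $a$, interchanges the ends of the segment up to $\|a\| + O(\delta)$. This contradicts the inequality.

(b) By (a), $E(\La)$ fixes both ends of $\La$. Its elements of finite order move the points of $\La$ by $O(\delta)$, so by (A4) and (A2) they form a subgroup $F$. Every coset of $\la a \ra$ contains an element with shift at most $\|a\|$. By (A5), elements whose shifts agree up to $1$ lie in finitely many cosets of $F$. Hence the torsion-free group $E(\La)/F$ is virtually cyclic, and therefore cyclic.

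Let $f \in F$, and let $g \in E(\La)$ be loxodromic. By (A4), the elements $g^{-j} f g^j$, $0 \le j \le k$, fix a common vertex. So $(gf)^n = g^n$ by (A3), and the remaining claims follow.

(c) Let $[x,y]$ be the initial part of length $D$ of the segment, oriented by $a_\La$. The elements $a_\La^{-j} q a_\La^j$, $0 \le j \le k$, lie in $S(x,y)$. By (A4) and (A3), $q$ fixes an orbit of $\la a_\La \ra$ pointwise.
\end{proof}

Put $t_\La = \|a_\La\|$ and $p_\La = n t_\La$. Note that
\begin{equation}\label{big}
\eta p_\La \ge \eta \e n = \lambda^7/100 ,
\end{equation}
so errors of size $O(W)$ are negligible in comparison with $\eta p_\La$. Call $\La$ {\em short} if $t_\La \le L$. Let $\LL$ be the smallest family of lines which contains the short lines and satisfies
\begin{equation}\label{closed}
\La \in \LL, \quad \ov(\La, \La') > M t_{\La'} \quad \Longrightarrow \quad \La' \in \LL .
\end{equation}
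It is $G$-invariant. A line may be reached only after arbitrarily many applications of \eqref{closed}, so we cannot afford an error at each of them. The next lemma supplies an exact structure.

\begin{Lem}\label{seed}
Let $\La_0$ be a short line. There is a set $\Sigma_0$ of $G$-translates of one set of diameter at most $4D$, called beads, with the following properties. The union of the beads is at Hausdorff distance at most $L$ from $\La_0$, and every ball meets finitely many beads. If $u \in \Sigma_0$ and $f \in G$ maps the part of $\La_0$ within $W$ of $u$ into the $10L$-neighborhood of $\La_0$, then $fu \in \Sigma_0$.
\end{Lem}

\begin{proof}
Let $a = a_{\La_0}$. For $1 \le i \le W/200L$, choose nested segments $\sigma_i$ of length $200 i L$ which run along $\La_0$ and have a common midpoint $o$. Let $T_i$ be the set of $g \in G$ such that $g\sigma_i$ runs along $\La_0$. By Lemma \ref{lines}(a), such a $g$ shifts $\sigma_i$ along $\La_0$. We have $T_{i+1} \subseteq T_i = aT_i$. Trimming shows that
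\begin{equation}\label{quot}
f, f' \in T_{i+2}, \quad d(fo, f'o) \le 3L \quad \Longrightarrow \quad f^{-1} f' \in T_{i+1} .
\end{equation}

Pick $o' \in \sigma_1$ at distance $D$ from $o$, and let $H$ be generated by the elements of finite order in $S(o,o')$. By (A4), every element of $H$ has finite order and moves $o$ by at most $2D$. Let $w_i$ be the number of double cosets $\la a \ra g H$ with $g \in T_i$. Sort the representatives of shift at most $L$ according to the integer part of the shift. Then (A5) gives $w_1 = O(n^6 L)$.

Suppose that $i \ge 2$ and $w_{i+1} < w_i$. Choose $g \in T_i \setminus T_{i+1} H$ with $d(o, go) \le L$. Then $T_{i+2}\, g \subseteq T_{i-1}$. Let $f, f' \in T_{i+2}$. If $fg \in f'H$, then $g \in T_{i+1} H$ by \eqref{quot}, which is false. If $fg \in f'gH$, then $f^{-1} f'$ has finite order and shifts $\sigma_1$ by at most $3L$, so it lies in $H$ by (G1). It follows that $w_{i-1} \ge 2 w_{i+2}$.

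Consequently $T_i H = T_{i+1} H$ for some $i = O(\lambda)$. Put $\Sigma_0 = \{ gHo : g \in T_i \}$. This set consists of finitely many orbits of $\la a \ra$, and the first two properties are clear. For the last one, write $u = gHo$ with $g \in T_{i+1}$. Trimming gives $fg \in T_i$.
\end{proof}

A {\em spine} of a line $\La$ is a set $\Sigma$ of translates of beads of some $\Sigma_0$ with two properties: its union is at Hausdorff distance at most $2L$ from $\La$, and within distance $3W$ of any $u \in \Sigma$ it coincides with a translate $g\Sigma_0$. Thus $\Sigma_0$ is a spine of $\La_0$. By trimming, $g\La_0$ and $\La$ are $O(\delta)$-close within distance $2W$ of $u$. Using such translates at $u$ and at a bead near $fu$, we obtain from Lemma \ref{seed}:
\begin{enumerate}
\item[(R)] If $u \in \Sigma$ and $f \in G$ maps the part of $\La$ within $2W$ of $u$ into the $L$-neighborhood of $\La$, then $fu \in \Sigma$.
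\end{enumerate}

\begin{Lem}\label{flux}
If $\La$ has a spine and $\Ga \ne \La$ is a line, then $\ov(\La, \Ga) \le (\frac14 - 9\eta) p_\Ga + 10 t_\La$.
\end{Lem}

\begin{proof}
Put $a = a_\Ga$, $b = a_\La$ and $T = t_\Ga + t_\La + W$. If the claim is false, then some segment $\sigma$ of length at least $k t_\Ga + 10T$ runs along both lines. The commutator $c = a^{-1} b^{-1} a b$ moves by $O(\delta)$ the points of $\sigma$ at distance at least $T$ from the ends.

Suppose that $c$ is loxodromic. Then $\|c\| = O(\delta)$, and by (G2) this part of $\sigma$, trimmed by $L$, runs along the line of $c$. Choose $m$ with $m\|c\| = 10L + O(\delta)$. Let $f$ be a subword of $a^{-1} b^{-1} a b$ or one of $c, \dots, c^m$. Near the midpoint of $\sigma$, it is a shift by less than $T$. By (R), both $f$ and $f^{-1}$ send the beads of the spine within $2T$ of the midpoint to beads of the spine. Choose a point in each bead $u$, and let $\chi(u)$ be $0$ or $1$ according as this point projects to the left or to the right of the midpoint. Put
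$$
\phi(f) = \sum_u \big( \chi(fu) - \chi(u) \big),
$$
summing over the beads within $2T$ of the midpoint. Only those within $T$ contribute. Hence $\phi(ff') = \phi(f) + \phi(f')$ whenever all three terms are defined, and $\phi(c^m) = m\phi(c) = 0$. But $c^m$ moves all these beads in one direction, and moves at least one across the midpoint. This is a contradiction.

So $c$ has finite order, and $c \in E(\Ga)$ by Lemma \ref{lines}(c). Then $b^{-1} a b \in E(\Ga)$, whence $b\Ga = \Ga$ and $\La = \Ga$.
\end{proof}

Three lines or segments form a {\em tripod} if there are three segments of length $\ell/2$, issuing from one point with pairwise Gromov products $O(\delta)$, such that the three unions of two of them run along the three given sets.

\begin{Lem}\label{sc}
$(a)$ If $\La \in \LL$ and $\Ga \ne \La$ is a line, then $\ov(\La, \Ga) \le (\frac14 - 4\eta) p_\Ga$.

$(b)$ No three lines of $\LL$ form a tripod.
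\end{Lem}

\begin{proof}
(a) We show by induction along \eqref{closed} that every $\La \in \LL$ has a spine with the following property, which implies (a).
\begin{enumerate}
\item[$(*)$] For every line $\Ga \ne \La$, two beads within $W$ of $\Ga$ are at most $(\frac14 - 5\eta) p_\Ga$ apart.
\end{enumerate}
For any spine of $\La$, Lemma \ref{flux} bounds the distance between two such beads by $(\frac14 - 8\eta) p_\Ga + 10 t_\La$. So if they violate $(*)$, then $3\eta p_\Ga < 10 t_\La$, and they are at most $M t_\La/10$ apart. By \eqref{big}, this cannot happen when $\La$ is short.

Now let $\La$ have a spine $\Sigma$ satisfying $(*)$. Let $\La' \ne \La$ be a line which is not short, and suppose that their overlap $\sigma$ is longer than $M t_{\La'}$. Put $a = a_{\La'}$. By (R), the elements $a^{\pm1}$ send into $\Sigma$ all beads of $\Sigma$ lying over $\sigma$, except possibly those within $t_{\La'} + 3W$ of its ends. Let $\Sigma'$ consist of the $\la a \ra$-translates of the beads of $\Sigma$ over the middle three quarters of $\sigma$. Then $\Sigma'$ and $\Sigma$ coincide over the middle half of $\sigma$. Being $\la a \ra$-invariant, $\Sigma'$ coincides with some $g\Sigma_0$ within $3W$ of each of its beads. Its Hausdorff distance from $\La'$ is at most $2L + O(\delta)$. As before, $g\La_0$ is then locally $O(\delta)$-close to $\La'$, so this distance is in fact at most $L + O(\delta)$. Thus $\Sigma'$ is a spine of $\La'$.

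Suppose that two beads of $\Sigma'$ and a line $\Ga \ne \La'$ violate $(*)$. The beads are at most $M t_{\La'}/10$ apart. Hence two consecutive powers $a^j$, $a^{j+1}$ carry both of them over the middle half of $\sigma$. Property $(*)$ for $\Sigma$ gives $a^j \Ga = \La = a^{j+1} \Ga$. Then $a \in E(\Ga)$ and $\Ga = \La'$, a contradiction.

(b) Since the three lines have spines, we may replace them by short lines within distance $200L$ of the center. Take the segment of the first leg between distances $40L$ and $60L$ from the center. Shift it by about $100L$ into the second leg, then into the third, and then back into the first, using the stabilizers of the short lines. Each shift interchanges its inner and outer ends. So it returns reversed, contrary to Lemma \ref{lines}(a).
\end{proof}

We now define the quotient:
$$
K = \la R_\La : \La \in \LL \ra, \qquad \bar G = G/K .
$$
A segment is {\em elementary} if it has length at most $\ell$, or if both its ends are within $\ell$ of one line of $\LL$. The vertices of $\bar X$ are the $K$-orbits of vertices of $X$. Two of them are adjacent if they have representatives joined by an elementary segment. Bars denote images in $\bar G$ and $\bar X$, and $\bar d$ is the metric of $\bar X$.

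A segment $\gamma$ is {\em reduced} if $\ov(\gamma, \La) \le (\frac12 + \eta) p_\La$ for all $\La \in \LL$. It is {\em almost reduced} if it is a concatenation of two reduced segments and $\ov(\gamma, \La) \le \frac34 p_\La$ for all $\La \in \LL$. By $\gamma^+$ we denote the family consisting of $\gamma$ and all $\La \in \LL$ with $\ov(\gamma, \La) \ge p_\La/4$.

If $\ov([x,y], \La) \ge p_\La/2 + t$, then one of the points $R_\La^{\pm1} y$ is closer to $x$ than $y$ is, by at least $\min(2t, p_\La) - O(\delta)$. Hence the overlaps of a shortest segment from $x$ to $Ky$ are at most $p_\La/2 + O(\delta)$, and this segment is reduced. By Lemma \ref{sc}(a), every edge of $\bar X$ comes from a reduced elementary segment.

A {\em row} along a segment or a line $\Ga$ is a sequence $\La_0, \dots, \La_{m+1} \in \LL$ together with successive points $f_0, \dots, f_m$ of $\Ga$, called {\em feet}. We require that $\Ga, \La_i, \La_{i+1}$ form a tripod with center $f_i$, where $\La_i$ follows $\Ga$ before $f_i$ and $\La_{i+1}$ follows it after $f_i$. The {\em span} of the row is $[f_0, f_m]$. The overlap of $\La_i$ and $\La_{i+1}$ is the {\em rung} at $f_i$. For $1 \le i \le m$, the {\em base} of $\La_i$ is $[f_{i-1}, f_i]$, and its {\em top} is $p_{\La_i}$ minus the lengths of the base and the two rungs. The row is {\em shortening} if every base has length at least $p_{\La_i}/4$ and every top is at most $(\frac14 - \frac\eta2) p_{\La_i}$.

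The next lemma is a variant of Ol'shanskii's lemma on polygons \cite{O91}.

\begin{Lem}\label{polygon}
In an oriented geodesic $m$-gon in $X$, the whole perimeter, except for a part of length $O(\ell m)$, is covered by pairs of segments $[u,u']$, $[w,w']$ of the following kind. They have length at least $\ell$, are interior to different sides, are oriented as the polygon is, and satisfy $d(u,w'), d(u',w) \le e$.
\end{Lem}

\begin{proof}
If $m > 100$, divide the polygon into four consecutive parts with nearly equal numbers of sides. In a tree, two opposite parts would meet. So two opposite parts are joined by a chord of length $O(\delta \log m)$. It cuts the polygon into two polygons, with at most $4m/5$ sides each and at most $m+4$ sides in all. Repeat until we have $O(m)$ polygons with at most $100$ sides. In this process, $O(m/2^i)$ polygons have between $2^i$ and $2^{i+1}$ sides, so the chords have total length $O(\delta m)$. By tree approximation, each small polygon splits, up to $O(\delta)$, into $O(1)$ pairs of close, oppositely oriented segments. Discard the pairs which involve a chord or are shorter than $2\ell$.
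\end{proof}

\begin{Lem}\label{diagram}
Let $\gamma_i = [x_{i-1}, x_i]$, $1 \le i \le s \le \lambda$, where $x_s = \nu x_0$ and $\nu \in K$. Suppose that these segments are reduced, except that one of them may be almost reduced.

$(a)$ If $s = 1$, then $\nu = 1$.

$(b)$ Call a segment of length $\ell/2$ a contact of $\gamma_i$ with $\gamma_j$ if it runs along a member of $\gamma_i^+$ and along a $K$-translate of a member of $\gamma_j^+$. In $\bar X$, every point of $\gamma_i$ is within $O(s)$ of an end of $\gamma_i$ or of a contact of $\gamma_i$ with some $\gamma_j$, $j \ne i$.

$(c)$ If all the segments are reduced and $\gamma_2, \dots, \gamma_s$ are elementary, then $\gamma_1$ is a union of $O(s)$ elementary segments and spans of shortening rows.
\end{Lem}

\begin{proof}
{\em The diagram.} Write $\nu$ as a product of the least possible number $m$ of elements $R_\La^{\pm1}$, $\La \in \LL$. Let $\D$ be a disk with $m$ holes, called {\em cells}. The product defines a homomorphism $\pi_1 \D \to K$ and an equivariant map from the boundary of the universal cover of $\D$ to $X$. Components over the outer circle go to translates of the $\nu$-periodic path with period $\gamma_1 \cdots \gamma_s$. Components over a cell go to translates of the $R_\La$-periodic path with period $[z, R_\La z]$, where $z \in \La$. We pull back vertices and lengths to $\partial\D$. So a cell has perimeter $p + O(\delta)$, where $p = p_\La$, and $s$ {\em corners} divide the outer circle into sides $\gamma_i$. The {\em size} of a path in $\D$ with ends on $\partial\D$ is the distance in $X$ between the images of the ends of a lift.

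A {\em band} is an embedded rectangle which meets $\partial\D$ in two opposite sides, its {\em banks}. The banks must be edge paths of length at least $\ell$ containing no corners, and the other two sides must have size at most $e$. Choose a system of disjoint bands for which the total length of the banks is maximal. A band is {\em inner} if both banks lie on cells, and {\em outer} otherwise. A bank on a cell is {\em light} if its length is at most $(\frac14 - 3\eta) p$.

Both banks of an inner band are light. Indeed, a lift of the band gives two lines of $\LL$ which follow each other in opposite directions. By Lemma \ref{sc}(a), it suffices to see that they are distinct. Suppose that they are equal. If the banks lie on different cells, then the loop around the band and the two cells has trivial image, contrary to the choice of $m$. If they lie on one cell, then an element of $K$ reverses the line, contrary to Lemma \ref{lines}(a).

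{\em Regions.} These are the components of the complement of the bands. For a region $U$, let $i$ and $j$ be the numbers of its {\em arcs} between consecutive banks on cells and on the outer circle, respectively. Let $b$ and $c$ be the numbers of its boundary circles and corners. We claim that
\begin{equation}\label{region}
U \cap \partial\D \ \text{ has length } \ O\big(\ell\,(i + j + b + c)\big).
\end{equation}
Cut $U$ into a disk along $b-1$ noncrossing paths with ends on $\partial\D$ and of least total size. A lift of this disk defines a geodesic polygon with $O(i+j+b+c)$ sides. If \eqref{region} fails, then Lemma \ref{polygon} gives a pair of segments, one of which comes from $\partial\D$. If the other also comes from $\partial\D$, we get an additional band. Otherwise it lies on a cut, and the midpoint of the first segment is joined in the disk to either end of that cut by a path of smaller size than the cut. One of these two paths can replace the cut. Both cases are impossible, and \eqref{region} follows.

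Let $U$ be a disk region without corners. Then $i + j \ne 1$, since neither a side nor a line backtracks. Next, $i + j \ne 2$, since otherwise two bands could be merged across $U$. (These bands are distinct, for otherwise $U$ would be the only region and would contain a corner.) Finally, $(i,j) \ne (3,0)$ by Lemma \ref{sc}(b).

{\em Curvature.} Give a region the curvature $8 - 4b - i - 2j$, and give a cell the curvature $4$ minus the number of its banks. By Euler's formula, the total is $4$. Call an arc on a cell {\em bad} if it is longer than $\eta p$; the boundary of a cell without banks is also counted as a bad arc. We modify the curvature as follows. Every cell passes $1$ to the adjacent region across each of its arcs lying between two outer bands, and passes $5$ across each bad arc.

Let $i'$ be the number of arcs of the first kind in a region; clearly $i' \le j$. By \eqref{big} and \eqref{region}, the region has at most $(i+j+b)/100$ bad arcs. So its new curvature is at most $8 - (i+j+b)/2$, and is negative if there is a bad arc. If there is none, the new curvature is
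$$
8 - 4b - (i - i') - 2j .
$$
By the restrictions found above, it is at most $0$ if the region has no corners. For $m \ge 1$ it is always at most $2$.

A cell with a bad arc has negative curvature. Consider any other cell. Its banks have length at most $(\frac12 + 2\eta) p$, except that on one {\em special} cell of $\D$ a bank may have length up to $\frac34 p + O(\delta)$. The banks and the arcs cover the perimeter. Hence a cell with no outer band has at least five inner banks. A cell with one outer band has at least three, or at least two if it is special. A cell with two or more outer bands has curvature at most $0$ because of the transfers. So all cells have curvature at most $0$, except that the special cell may have curvature $1$.

If $s = 1$ and $m \ge 1$, the total is at most $3$. This proves (a).

Call a cell or a region {\em regular} if it has curvature $0$, is not special and contains no corner. The negative curvatures add up to $O(s)$ in absolute value. Therefore the irregular cells and regions have $O(s)$ arcs and boundary circles in all. A regular region is a disk with $i - i' + 2j = 4$. A regular cell is of one of two types:
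\begin{enumerate}
\item[(I)] two outer bands, with at most one inner bank in each gap between them;
\item[(II)] one outer band and three inner banks.
\end{enumerate}
Counting lengths again, we see that every regular cell has an outer band longer than $(\frac14 + \eta/2) p$. So its line belongs to $\gamma_i^+$ for the corresponding side, up to translation by $K$.

{\em Cross-cuts.} Call a cell {\em good} if it is regular, and so are all regions adjacent to it and all cells joined to it by bands. Cells which are not good have $O(s)$ banks in all. Consider a good cell of type (II). The regions next to its middle inner band have $i - i' \ge 3$, so they have $j = 0$. Hence the cell at the other bank has three consecutive inner banks. It is of type (II), and this band is its middle one.

We thus have three kinds of {\em cross-cuts} of $\D$: across a band with both banks on the outer circle; across a good cell of type (I) and its outer bands; and across two cells of type (II) as above, their outer bands and their common middle band.

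The ends of a cross-cut lie on different sides. Otherwise it cuts off a part without corners. Suppose that the $h$th crossed cell has $d_h$ banks strictly inside this part. Double the part along the cut and apply Euler's formula. It shows that the cells and regions strictly inside have original curvature $2 + \sum_h (d_h - 1)$ in total. A crossed cell with $d_h = 0$ passes $1$ to the inside, so the new total is at least $2$. But it is at most $1$.

{\em Proof of} (b). By \eqref{region}, an arc of a regular region has length $O(\ell)$, and the arcs of irregular regions have total length $O(\ell s)$. The outer bank of a band leading to a cell is elementary. So, in $\bar X$, every point of $\gamma_i$ is within $O(s)$ of an end of $\gamma_i$ or of a bank at which a cross-cut starts. If the cross-cut meets no cell, its band gives a contact near any point of the bank. In type (I), the cell is attached to one side by a band longer than $(\frac14 + \eta/2) p$, and the other outer band gives a contact. In type (II), the middle band gives a contact.

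{\em Proof of} (c). Let a band join a cell to $\gamma_j$, $j \ge 2$. By Lemma \ref{sc}(a), its bank on the cell is light unless the line of the cell is the line followed by $\gamma_j$. As $\gamma_j$ is reduced, there are $O(1)$ exceptions for each $j$. So, apart from $O(s)$ bands, every band from $\gamma_1$ to a cell leads to a good cell whose other banks are all light. Call such a cell {\em ordinary}. By the length count it has exactly four banks, and the two next to the given band are inner. The regions next to the given band then have $(i,j) = (2,1)$, and they produce tripods. So consecutive ordinary cells form a row. The row is shortening, since every top is at most a light bank plus two arcs plus $O(\delta)$.

A bank on $\gamma_1$ of a band from $\gamma_1$ to $\gamma_j$ is a union of $O(1)$ elementary segments. The region following it is irregular, or else has $j = 2$ and $i = i' \ge 1$. In the latter case it is adjacent to a cell with two consecutive outer bands on $\gamma_1$ and $\gamma_j$, and this cell is not ordinary. So there are $O(s)$ such banks, and (c) follows.
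\end{proof}

By Lemma \ref{diagram}(a), applied to a segment of length $0$, the group $K$ acts freely on the vertices of $X$. So $G_v \to \bar G_{\bar v}$ is an isomorphism for every vertex $v$. We now check that the action of $\bar G$ on $\bar X$ is admissible.

\begin{Lem}\label{hyp}
The graph $\bar X$ is $O(1)$-hyperbolic. The image of an almost reduced segment is at Hausdorff distance $O(1)$ from any geodesic of $\bar X$ joining its ends.
\end{Lem}

\begin{proof}
We use Bowditch's criterion \cite[Proposition 3.1]{B14}. Suppose that every two vertices of a graph are joined by a chosen connected subgraph, that the triangles formed by these subgraphs are $h$-slim, and that the subgraph has diameter at most $h$ when the vertices are equal or adjacent. Then the graph is hyperbolic and the subgraphs are at bounded Hausdorff distance from geodesics, with constants depending only on $h$.

Choose the images of reduced segments. The hypotheses hold with $h = O(1)$ by Lemma \ref{diagram}(b) for $s = 3$ and $s = 2$. The case $s = 2$ also compares any almost reduced segment with a chosen one.
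\end{proof}

The hyperbolicity constant just obtained does not depend on $\delta$. We take $\delta$ to be this constant. Then $\bar X$ satisfies (A1).

\begin{Lem}\label{radius}
If $\|\bar g\| < \e$, then $\bar g$ has a preimage which has finite order or lies in $E(\La)$ for some $\La \in \LL$. In particular, $\bar G$ satisfies \textup{(A2)}.
\end{Lem}

\begin{proof}
Suppose that there is no such preimage. Choose a preimage $g$ for which $\|g\|$ is within $1$ of the infimum, and let $\Ga$ be its line. Then $\Ga \notin \LL$, so $\|g\| > L$ and all overlaps of $\Ga$ with lines of $\LL$ are at most $M\|g\|$. We will find a preimage $h$ of $\bar g$ or of $\bar g^2$, with $\|h\| > L$, such that
\begin{enumerate}
\item[$(**)$] segments along the line of $h$ are reduced, and elementary segments and spans of shortening rows along it have length $O(M\|h\|)$.
\end{enumerate}
We will use the following consequence of Lemma \ref{sc}(b): given a row along a line, no member of $\LL$ follows this line for a distance $\ell$ on both sides of a foot. Hence two rows along the same line, with bases much longer than $\ell$, have the same feet up to $\ell$ on the common part of their spans. If one of them is shortening, then they also have the same lines there, by Lemma \ref{sc}(a).

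{\em Case 1: $\ov(\Ga, \La) \le (\frac12 + \frac\eta2) p_\La$ for all $\La \in \LL$.} Put $h = g$. Suppose that a shortening row along $\Ga$, ordered in the direction of $g$, has span longer than $4M\|g\|$. Comparing it with its translate, we get $g\La_1 = \La_{j+1}$ and $g\La_2 = \La_{j+2}$ for some $j \ge 1$. Let $z_i$ be the far end of the rung at $f_i$, and write $p_i = p_{\La_i}$. Then $g z_1$ is $O(\delta)$-close to $z_{j+1}$, and
$$
\|g\| = d(f_1, f_{j+1}) + O(\delta) \ge \sum_{i=2}^{j+1} \big( p_i/4 - O(\delta) \big).
$$
The top of $\La_i$ is positive by Lemma \ref{sc}(a). Up to $O(\delta)$, it is the distance from $z_{i-1}$ to one of the points $R_{\La_i}^{\pm1} z_i$. Hence for some $\nu \in K$,
$$
d(z_1, \nu g z_1) \le \sum_{i=2}^{j+1} \big( (\tfrac14 - \tfrac\eta2) p_i + O(\delta) \big) < \|g\| - 1 .
$$
This contradicts the choice of $g$, and $(**)$ follows.

{\em Case 2: the overlap $[u,w]$ of $\Ga$ with some $\La \in \LL$ has length $I > (\frac12 + \frac\eta2) p$, where $p = p_\La$.} Orient it by $g$. We have $\|g\| \le (\frac12 + \frac\eta4) p$, since otherwise one of $R_\La^{\pm1} g$ contradicts the choice of $g$. So, up to $O(\delta)$, the distinct lines $\La$ and $g\La$ overlap in $[gu, w]$, and its length $\beta = I - \|g\|$ lies between $\eta p/4$ and $(\frac14 - 4\eta) p$. It follows that the numbers
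$$
\alpha = I - 2\beta, \qquad \alpha' = p - I
$$
lie between $\eta p$ and $p/2$.

Let $R = R_{g\La}^{\pm1}$ translate $[gu, gw]$ backwards, and put $h = R g^2$. Go from $g^{-1} w$ to $gu$ along $\La$, then backwards along $g\La$ to $Rgw = h(g^{-1} w)$, and continue $h$-periodically. Consecutive segments of this path have Gromov product $O(\delta)$, because $g\La$ leaves $\Ga$ at $gu$ and at $gw$. So the path follows the line of $h$. Its segments are the bases of a bi-infinite row with rungs of length $\beta$, in which the pairs (base, top) are alternately $(\alpha, \alpha')$ and $(\alpha', \alpha)$. Every overlap of the line of $h$ with a member of $\LL$ lies in the $\ell$-neighborhood of one base. By Lemma \ref{sc}(a), segments along this line are reduced. A shortening row along it has at most one base, since otherwise $\alpha > \alpha'$ and $\alpha' > \alpha$. This proves $(**)$.

Finally, let $x$ lie on the line of $h$, and put $J = [M\sqrt\lambda]$. Apply Lemma \ref{diagram}(c) to $[x, h^J x]$ and to a lift of a geodesic of $\bar X$ joining its ends. By $(**)$, we get $\sqrt\lambda = O(\bar d(\bar x, \bar h^J \bar x))$. By Lemma \ref{hyp}, the point $\bar h^J \bar x$ is $O(1)$-close to $[\bar x, \bar h^{2J} \bar x]$. So $\|\bar h^J\| \ge 1$ by (G1), and $\|\bar g\| \ge 1/(2J) > \e$. This contradiction proves the first claim. The second follows from it by Lemma \ref{lines}(b).
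\end{proof}

For a nonempty finite set $P$ of elements of finite order in $G$, let $Y(P)$ be the set of vertices moved by at most $\lambda$ by every element of $P$.

\begin{Lem}\label{fixed}
$(a)$ If $z \in Y(P)$ and $x$ is a point of $Kx$ nearest to $z$, then $[x, qx]$ is reduced for all $q \in P$.

$(b)$ If $Y(P)$ is nonempty and the images of the elements of $P$ move $\bar x$ by at most $r$, then $\bar x$ is within $2r$ of the image of $Y(P)$.

$(c)$ If $\bar d(\bar x, \bar y) \ge D$, then every element of finite order in $S(\bar x, \bar y)$ has a preimage of finite order.
\end{Lem}

\begin{proof}
(a) The midpoint $z_q$ of $[x, qx]$ is moved by $O(\delta)$ and lies within $O(\lambda)$ of $[z,x]$. Hence each half of $[x, qx]$ has overlap at most $p_\La/2 + O(\lambda)$ with any $\La \in \LL$. If the segment is not reduced, then some $\La$ follows it for a distance $\eta p_\La/2$ on both sides of $z_q$. But $q$ maps $[z_q, x]$ close to $[z_q, qx]$, contrary to Lemma \ref{lines}(a).

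(b) Choose a preimage $x$ of $\bar x$ and $z \in Y(P)$ with $d(z,x)$ least. If $d(z, z_q) > \ell$ for all $q \in P$, then by (G1) the point of $[z,x]$ at distance $10\lambda$ from $z$ lies in $Y(P)$, which is impossible. So $d(z, z_q) \le \ell$ for some $q$. Now apply (a) and Lemma \ref{hyp}.

(c) Otherwise, by Lemma \ref{radius}, the element has a preimage in some $E(\La)$, $\La \in \LL$, whose shift is not a multiple of $p = p_\La$. Since $n$ is odd, a power of it has a preimage $g \in E(\La)$ with $p/3 \le \|g\| \le p/2$. By (G2) in $\bar X$, the element $\bar g$ moves $\bar x$ and $\bar y$ by at most $2r$.

Choose a preimage $x$ of $\bar x$ and $z \in \La$ with $d(z,x)$ least. The segment $[x, gx]$ is $O(\delta)$-close to $[x,z] \cup [z, gz] \cup [gz, gx]$. Let $\La' \in \LL$, $\La' \ne \La$. Its overlap with either extreme part is at most $p_{\La'}/2 + O(\delta)$. By Lemma \ref{lines}(a), one of these two overlaps is less than $\eta p_{\La'}/2$. With Lemma \ref{sc}(a), this gives $\ov([x, gx], \La') \le \frac34 p_{\La'}$.

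Suppose that neither $[x, gz]$ nor $[z, gx]$ is reduced, because of lines $\La'$ and $\La''$ respectively. Then $\La'$ follows $[x, gx]$ for a distance $\ell$ on both sides of $z$, and $\La''$ does so on both sides of $gz$. So $\La$, $\La'$, $g^{-1}\La''$ form a tripod, which is impossible. Hence $[x, gx]$ is almost reduced. By Lemma \ref{hyp}, $\bar x$ is within $3r$ of the image of $\La$. The same holds for $\bar y$. This image has diameter $O(1)$, contrary to $\bar d(\bar x, \bar y) \ge D$.
\end{proof}

\begin{Lem}
The action of $\bar G$ on $\bar X$ satisfies \textup{(A3)}, \textup{(A4)} and \textup{(A5)}.
\end{Lem}

\begin{proof}
(A3) Let $\bar a$ be loxodromic, and let $\bar q$ fix $\bar v, \dots, \bar a^k \bar v$. For $0 \le j \le k$, let $q_j \in G_v$ be the preimage of $\bar a^{-j} \bar q \bar a^j$. Choose a preimage $a$ of $\bar a$ with $d(v, av)$ least; it is loxodromic. For $j < k$, the segment $[av, q_j av]$ is reduced by Lemma \ref{fixed}(a), and its ends lie in one $K$-orbit. By Lemma \ref{diagram}(a), $q_j$ fixes $av$. Hence $a^{-1} q_j a \in G_v$, that is, $a^{-1} q_j a = q_{j+1}$. So $q_0$ fixes $v, \dots, a^k v$, and we apply (A3) in $G$.

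(A4) Let $\bar d(\bar x, \bar y) \ge D$. We lift the given elements one at a time, starting from the set $\{1\}$. Suppose that a set $P$ of preimages of some of them fixes a vertex. Let $q$ be a preimage of finite order of the next one, given by Lemma \ref{fixed}(c).

By Lemma \ref{fixed}(b), there are $z, z' \in Y(P)$ whose images are within $2r$ of $\bar x$ and $\bar y$ respectively. Choose them with $\gamma = [z,z']$ shortest. By Lemma \ref{lines}(c), the elements of $P$ stabilize every line $\La \in \gamma^+$. So they move its points by $O(\delta)$ and commute with $R_\La$. In particular, $R_\La$ preserves $Y(P)$, and it follows that $\gamma$ is reduced. Construct $\gamma'$ in the same way for $\{q\}$.

Complete $\gamma$ and a translate of $\gamma'$ to a quadrilateral as in Lemma \ref{diagram}. By Lemma \ref{hyp}, the other two sides have images within $O(r)$ of $\bar x$ and $\bar y$. By Lemma \ref{diagram}(b), there is a contact $[u,w]$ of $\gamma$ with $\gamma'$ such that $\bar d(\bar x, \bar u) = O(r)$. Thus $P \cup \{\nu q \nu^{-1}\} \subseteq S(u,w)$ for some $\nu \in K$. By (A4) in $G$, this set fixes a vertex within $D$ of $u$. The image of this vertex is within $O(r) < D$ of $\bar x$, as required.

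(A5) After replacing $\bar y$ by a point of $[\bar x, \bar y]$, we may assume that $\bar d(\bar x, \bar y) = D$ and that the given $n^6$ elements move $\bar x$ and $\bar y$ by at most $2r$. Let $B$, $B'$ be the balls of radius $10r$ about these points. Let $\gamma$ be a shortest segment from the preimage of $B$ to the preimage of $B'$. It is reduced. Put $\mu = \max(|\gamma|/n, \lambda)$, where $|\gamma|$ is the length. We use the pseudometric $d_K(u,w) = d(u, Kw)$ on $X$.

The union of the members of $\gamma^+$ is covered by $O(n^2/\eta)$ sets of $d_K$-diameter $O(\mu)$. Indeed, $O(n)$ such sets cover $\gamma$ together with all lines $\La \in \gamma^+$ with $p_\La \le \mu$. Every other line of $\gamma^+$ has $p_\La \le 5|\gamma|$, so it needs $O(n)$ sets. By Lemma \ref{sc}(a), the overlaps of these lines with $\gamma$ start at least $\eta\mu$ apart, so there are $O(n/\eta)$ of them.

For each given element $\bar g$, apply Lemma \ref{diagram}(b) to a quadrilateral with opposite sides $\gamma$ and $g\gamma$. We get points $u$, $w$ on members of $\gamma^+$ such that $d_K(gu, w) = O(\delta)$ and $\bar w$ is within $O(\delta)$ of the midpoint of $[\bar x, \bar y]$. There are only $O(n^5)$ pairs of covering sets. So for two of the given elements, $\bar g$ and $\bar g'$, the element $c = g' g^{-1}$ satisfies $d_K(w, cw) = O(\mu)$. It suffices to show that $\bar c$ has finite order.

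If $\mu = \lambda$, then $\bar c$ has a preimage moving $w$ by at most $L$, and $\bar c^{\,n} = 1$. Let $\mu = |\gamma|/n$, and suppose that $\bar c$ is loxodromic. Then $\e \le \|\bar c\| \le 4r$. By (G2), its line passes within $3r$ of $\bar x$ and $\bar y$, and hence within $O(\delta)$ of $\bar w$. So the $\la \bar c \ra$-orbit of $\bar w$ goes from $B$ to $B'$ in at most $2D/\e = 20\sqrt n$ steps. By the choice of $\gamma$, we get $|\gamma| = O(\mu\sqrt n)$, a contradiction.
\end{proof}

We can now finish the proof of Lemma A. Iterating the construction, we obtain groups $G = G(0), G(1), \dots$ acting admissibly on graphs $X(0), X(1), \dots$. Let $G(\infty)$ be the direct limit of these groups. A vertex stabilizer $G_v$ embeds in every $G(i)$, and so it embeds in $G(\infty)$.

Let $g \in G$. Since $\bar d \le 2d/\ell + 1$, at some stage $i$ the image of $g$ moves the image of $v$ by at most $L$. Then it has finite order, or its line is short. In both cases $g^n = 1$ in $G(i+1)$. All the relators we have imposed are $n$th powers, so $G(\infty) = G/G^n$. This proves Lemma A, and with it Theorem. \qed

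\section{Proofs of Proposition and Corollaries}

We first attach an HNN-extension to a separated $s$-gon of groups of exponent $n$. Note that the groups $E_j$ are abelian. Choose positive integers $m_1, \dots, m_s$ whose sum is divisible by $n$. Let $E_{j,0} \subseteq V_{j-1}$ and $E_{j,m_j} \subseteq V_j$ be the two given copies of $E_j$, and take further copies $E_{j,i}$ for $0 < i < m_j$. Put
$$
Q = \prod_j V_j \times \prod_j \prod_{0 < i < m_j} E_{j,i}, \quad
P_1 = \prod_j \prod_{0 \le i < m_j} E_{j,i}, \quad
P_2 = \prod_j \prod_{0 < i \le m_j} E_{j,i} .
$$
Let $\rho : P_1 \to P_2$ map each $E_{j,i}$ identically onto $E_{j,i+1}$, and let $\G$ be the corresponding HNN-extension, with stable letter $y$. In $\G/\G^n$, conjugate the image of $V_j$ by $y^{m_1 + \dots + m_j}$. Since $y^n = 1$ there, the resulting homomorphisms $V_j \to \G/\G^n$ agree on the groups $E_j$. So if $Q$ embeds in $\G/\G^n$, then so does the $s$-gon.

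We claim that $\G$ satisfies (E) and (S$_k$) for $k = 1 + \max m_j$. Looking at coordinates, we see that distinct elements of $P_1 \cup P_2$ are not conjugate in $Q$. Since $E_j \cap E_{j+1} = \{1\}$, the partial map $\rho^i$ has trivial domain for $|i| \ge k$. Let $A = g_0 y^{\pm1} g_1 \cdots y^{\pm1} g_l$, $l \ge 1$, be a reduced word with exponent sum $t$ in $y$. Suppose that $q_i = A^{-i} q_0 A^i \in Q$ for $0 \le i \le k$. For $i < k$, Britton's lemma shows that $u_i = g_0^{-1} q_i g_0$ lies in $P_1 \cup P_2$ and that $q_{i+1}$ is conjugate in $Q$ to $\rho^{-t}(u_i)$. Hence $u_{i+1} = \rho^{-t}(u_i)$ for $i + 1 < k$, and $\rho^{-tk}(u_0)$ is defined. If $t \ne 0$, then $q_0 = 1$. If $t = 0$, then $q_1 = q_0$. In both cases $A$ centralizes $q_0$. Thus $q_0 \in \F(A)$ and $\tau_A = 1$, which proves the claim.
\smallskip

To prove Proposition, take the free $\mathbb Z/n$-modules
$$
E_1 = \la a, a', d \ra, \quad E_2 = \la x, z \ra, \quad E_3 = \la b, b' \ra, \quad E_4 = \la c, c' \ra .
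$$
Let $V_j$ be generated by $E_j$ and $E_{j+1}$, with all pairs of the listed generators commuting, except that
$$
[x,a] = za' \ \text{ in } V_1, \qquad [z,b] = x^{-2} b' \ \text{ in } V_2, \qquad [d,c] = ac' \ \text{ in } V_4 .
$$
Here $[u,v] = u^{-1} v^{-1} u v$. So $V_3 = E_3 \times E_4$, and every other $V_j$ is the direct product of the Heisenberg group over $\mathbb Z/n$ and cyclic groups of order $n$. As $n$ is odd, these groups have exponent $n$. The subgroups $E_j$ and $E_{j+1}$ intersect trivially, and each of them embeds in the abelianization of $V_j$. Their images modulo the center also intersect trivially, so an element of $E_j$ conjugate into $E_{j+1}$ is central, and therefore trivial. Hence we have a separated $4$-gon.

Suppose that it embeds in a group of exponent $n$, and let $U = \la a, a', b, b' \ra$ in this group. The relations give
$$
Uxa = Uxz, \qquad Uxzb = Ux^{-1} z, \qquad Ux^{-1} z a = Ux^{-1} .
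$$
So $w = aba$ satisfies $xwx \in U$, and $(xw)^2 \in U$. Since $xw$ has odd order, we get $xw \in U$ and $x \in U$. The elements $c$ and $c'$ centralize $U$, so they commute with $x$. The element $d$ commutes with $x$ in $V_1$. Therefore $x$ commutes with $a = [d,c] c'^{-1}$. This is a contradiction, because $[x,a] = za' \ne 1$ in $V_1$.

Now choose $m_1 + m_2 + m_3 + m_4 = n$ with $1 \le m_j \le [n/4] + 1$. The resulting group $Q$ is finite of class $2$, and $\G$ satisfies (E) and (S$_{[n/4]+2}$). But $Q$ does not embed in $\G/\G^n$. \qed
\smallskip

For Corollary 1, condition (E) is necessary by \cite[Proposition]{I02}, so we need only check (S$_k$). Let $A$ be an element not conjugate into $Q$, and put $F_j = \bigcap_{i=0}^j A^i Q A^{-i}$. The group $F_1$ fixes an edge of the Bass--Serre tree, so its order is a product of fewer than $k$ primes. Hence $F_j = F_{j+1}$ for some $j$ with $1 \le j \le k$. As $F_{j+1} = Q \cap A F_j A^{-1}$ and $F_j$ is finite, $A$ normalizes $F_j$. So $F_k = \F(A)$, and Theorem applies. \qed
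\smallskip

For Corollary 2, let $s \ge 5$. There are integers $1 \le m_j \le [n/5] + 1$ whose sum is divisible by $n$. The group $\G$ constructed above satisfies (E) and (S$_{[n/5]+2}$). For large $n$, Theorem shows that $Q$, and hence the $s$-gon, embeds in $\G/\G^n$. A counterexample for $s = 4$ was given in the proof of Proposition. \qed

\begin{thebibliography}{CDP90}

\bibitem[B14]{B14}
B.H. Bowditch, {\em Uniform hyperbolicity of the curve graphs}, Pacific J. Math. {\bf 269}(2014), 269--280.

\bibitem[CDP90]{CDP90}
M. Coornaert, T. Delzant and A. Papadopoulos, {\em G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. {\bf 1441}, Springer-Verlag, 1990.

\bibitem[C16]{C16}
R. Coulon, {\em Partial periodic quotients of groups acting on a hyperbolic space}, Ann. Inst. Fourier {\bf 66}(2016), 1773--1857.

\bibitem[C18]{C18}
R. Coulon, {\em Infinite periodic groups of even exponents}, arXiv:1810.08372.

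\bibitem[CG19]{CG19}
R. Coulon and D. Gruber, {\em Small cancellation theory over Burnside groups}, Adv. Math. {\bf 353}(2019), 722--775.

\bibitem[DG08]{DG08}
T. Delzant and M. Gromov, {\em Courbure m\'esoscopique et th\'eorie de la toute petite simplification}, J. Topol. {\bf 1}(2008), 804--836.

\bibitem[I02]{I02}
S.V. Ivanov, {\em On HNN-extensions in the class of groups of large odd exponent}, arXiv:math/0210190.

\bibitem[LS77]{LS77}
R.C. Lyndon and P.E. Schupp, {\em Combinatorial group theory}, Springer-Verlag, 1977.

\bibitem[M94]{M94}
K.V. Mikhajlovskii, {\em Some generalizations of HNN-extensions in the periodic case}, no.~1063-B94, VINITI, Moscow, 1994 (in Russian).

\bibitem[O91]{O91}
A.Yu. Ol'shanskii, {\em Periodic quotient groups of hyperbolic groups}, Mat. Sbornik {\bf 182}(1991), 543--567.

\bibitem[O19]{O19}
A.Yu. Ol'shanskii, {\em Subgroups of groups finitely presented in Burnside varieties}, arXiv:1909.10113.

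\bibitem[OS02]{OS02}
A.Yu. Ol'shanskii and M.V. Sapir, {\em Non-amenable finitely presented torsion-by-cyclic groups}, Publ. Math. IH\'ES {\bf 96}(2002), 43--169.

\end{thebibliography}
\end{document}
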